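\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Rq}{\mathcal R}
\newcommand{\Cs}{\mathcal C}

\title[Symmetry and symmetry breaking for hinged plates]{Symmetry, uniqueness and symmetry breaking for semilinear hinged plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Gidas-Ni-Nirenberg theorem for $\Delta^2u=f(u)$ in the unit ball of $\R^N$ under the Steklov conditions $u=\Delta u-du_n=0$. For positive nondecreasing $f$, all positive solutions are radial if either $d\le4$ or $f$ has at most critical growth, in a monotone sense. Both thresholds are sharp in high dimensions. For subcritical and critical powers the positive solution is unique. On the disk this settles three problems posed by Romani for the Kirchhoff-Love functional. Convex domains behave differently: for every Poisson ratio $\sigma\in(-1,1)$ and every superlinear power, the ground states on a long stadium are not symmetric, and there are smooth convex planar domains with arbitrarily many positive solutions.
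\end{abstract}

\maketitle

\section{Introduction}
Consider a thin plate $\Omega\subset\R^2$ with Poisson ratio $\sigma$, hinged along its edge and loaded by a power of its own deflection. Its equilibria are the critical points in $H^2(\Omega)\cap H^1_0(\Omega)$ of the Kirchhoff-Love functional
$$J_\sigma(u)=\int_\Omega\frac{(\Delta u)^2}{2}-(1-\sigma)\int_\Omega\det(\nabla^2u)-\int_\Omega\frac{|u|^{p+1}}{p+1}.$$
If $\partial\Omega$ is of class $C^{1,1}$, with curvature $\kappa$ and exterior normal $n$, they are the weak solutions of
\begin{equation}\label{plate}
\begin{cases}\Delta^2u=|u|^{p-1}u&\text{in }\Omega,\\ u=\Delta u-(1-\sigma)\kappa u_n=0&\text{on }\partial\Omega.\end{cases}
\end{equation}
Nontrivial solutions of least energy are called \emph{ground states}. In the unit ball $B\subset\R^N$, $N\ge2$, we study the more general Steklov problem
\begin{equation}\label{ball}
\begin{cases}\Delta^2u=f(|x|,u)&\text{in }B,\\ u=\Delta u-du_n=0&\text{on }\partial B,\end{cases}
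\end{equation}
in which $d\in\R$ plays the role of $1-\sigma$.

The sign of the solutions is by now well understood; see \cite{BGM,GS,PS} for the linear theory. Romani \cite{R} proved that the ground states of \eqref{plate} have one sign on convex domains for $\sigma\in(-1,1]$, and on the disk for all $\sigma>-1$. He left three questions open for the disk \cite[Section 8]{R}: whether ground states are radial, whether positive radial solutions decrease when $\sigma>1$, and whether at least the radial ground state is unique for some values of $\sigma$.

These questions ask for an analogue of the theorem of Gidas, Ni and Nirenberg \cite{GNN}. To our knowledge, such an analogue was available only in two cases, neither of which corresponds to a physical Poisson ratio. For the Navier conditions ($d=0$) the problem is a cooperative system, and Troy's theorem \cite{T} applies. For the Dirichlet conditions ($d=-\infty$), Berchio, Gazzola and Weth \cite{BGW2} obtained symmetry from Boggio's formula. Uniqueness in these two cases is treated in \cite{Dal,FGW}. For other values of $d$, the critical power was studied in \cite{BGW1,GP}, and Gazzola and Pierotti \cite{GP} proved uniqueness for it among radial functions.

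Our first two results cover all values of $d$ and all positive solutions. By a solution of \eqref{ball} we always mean a bounded weak solution.

\begin{thm}[Symmetry]\label{sym}
Let $f:[0,1]\times[0,\infty)\to[0,\infty)$ be continuous, with $f(r,s)$ positive for $s>0$, nonincreasing in $r$ and nondecreasing in $s$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $d\le4$ or $N\le4$;
\item $N\ge5$ and $s^{-\frac{N+4}{N-4}}f(r,s)$ is nonincreasing in $s$.
\end{enumerate}
Then every positive solution of \eqref{ball} is radial and strictly decreasing.
\end{thm}

\begin{thm}[Uniqueness]\label{uniq}
Let $f=u^p$, with $p>0$, $p\ne1$ and $(N-4)p\le N+4$. Then \eqref{ball} has at most one positive solution. If $(N-4)p<N+4$, it exists exactly when $d<N$. If $(N-4)p=N+4$, it exists exactly when $4<d<N$.

In particular, for every $\sigma>-1$ the ground state of $J_\sigma$ on the disk is unique up to sign, radial and strictly monotone.
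\end{thm}

The existence range in the critical case is taken from \cite{BGW1,GP}. For the Navier and Dirichlet problems symmetry requires no growth condition. For the Steklov problem it does.

\begin{thm}[Symmetry breaking in the ball]\label{break}
Let $(d-4)(N-d)>4$, which is possible exactly when $N\ge9$, and let $q>\frac{N+4}{N-4}$. Then for some $\lambda>0$ problem \eqref{ball} with $f=\lambda u^q/(1+u^q)$ has a nonradial positive solution.
\end{thm}

Thus the conclusion of Theorem \ref{sym} holds in all dimensions without a growth condition if and only if $d\le4$. Moreover, for $N\ge9$ the exponent in (ii) cannot be increased.

We then leave the disk. The Lane-Emden problem $-\Delta u=u^p$, $u|_{\partial\Omega}=0$, $p>1$, has exactly one positive solution in every bounded convex planar domain. After the work of Dancer \cite{Dan} on doubly symmetric domains and of Lin \cite{Lin} on ground states, this was recently proved in \cite{CLPZZ,BCDT}. For \eqref{plate} with $\sigma=1$, positive solutions inherit the reflection symmetries of a convex domain \cite{T,dF}. Since convex hinged plates preserve positivity, one might expect symmetry and uniqueness for them too. Both fail for every physical Poisson ratio.

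\begin{thm}[Symmetry breaking in convex domains]\label{convex}
Let $\sigma\in(-1,1)$ and $p>1$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Omega_0\subset\R^2$ be a bounded convex $C^{1,1}$ domain, symmetric about both axes, for instance a disk. Set $\Omega_L=\Omega_0+[-L,L]\times\{0\}$. For all large $L$, no ground state of \eqref{plate} in $\Omega_L$ is even in the first variable.
\item For every $k\in\mathbb N$ there is a bounded convex $C^\infty$ domain, with positive curvature and symmetric about both axes, in which \eqref{plate} has at least $k$ positive solutions.
\end{enumerate}
\end{thm}

Theorems \ref{sym} and \ref{break} come from writing the Steklov Green function as a superposition of the kernels $(|x-y|^2+s)^{-N/2}$ with an explicit weight. This weight is monotone under Euclidean reflections if $d\le4$ and, after a conformal change, under hyperbolic reflections if $d>4$. Theorem \ref{convex} is due to a fourth-order effect. A bump at distance $L$ from the end of a strip pays $O(Le^{-2L})$ for being confined, but gains at least $c(1-\sigma)L^2e^{-2L}$ from the curvature of the end.

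Section 2 collects preliminary facts. Sections 3 to 6 prove Theorems \ref{sym} to \ref{convex}, in this order, and Section 7 lists some remaining questions.

\section{Notation and preliminary results}
We write $\Hs(\Omega)=H^2(\Omega)\cap H^1_0(\Omega)$ and $\|\cdot\|_q$ for the $L^q$ norm. The letters $c,C$ denote positive constants. In the ball we put $\rho(x)=1-|x|^2$, $\omega=|\partial B|$ and
$$(u,v)_d=\int_B\Delta u\Delta v-d\int_{\partial B}u_nv_n.$$
A function $u\in\Hs(B)$ solves $\Delta^2u=\varphi$ weakly under the Steklov conditions if $(u,v)_d=\int_B\varphi v$ for all $v\in\Hs(B)$. For $d<N$ this form is a scalar product whose norm $\|\cdot\|_{(d)}$ is equivalent to the $H^2$ norm \cite{BGM}. If in addition $\varphi$ is bounded, then $u\in W^{4,q}(B)$ for all $q<\infty$, and so $u\in C^3(\overline B)$ \cite[Chapter 2]{GGS}.

If $h$ is a homogeneous harmonic polynomial of degree $k$, then $\Delta(\rho h)=-2(N+2k)h$. Hence
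\begin{equation}\label{eig}
(\rho h,v)_d=-2(N+2k-d)\int_{\partial B}hv_n\qquad\text{for all }v\in\Hs(B).
\end{equation}
Taking $h=1$, a positive solution of \eqref{ball} satisfies $0<\int_B\rho f=2(N-d)\int_{\partial B}|u_n|$. So positive solutions exist only if $d<N$, \emph{which we assume from now on}.

The following observation already answers the second of Romani's questions.

\begin{lem}[Radial decay]\label{decay}
Let $u\in W^{4,q}(B)$, $q>N$, be radial with $0\not\equiv\Delta^2u\ge0$. Then $u'(r)/r$ is nondecreasing. If moreover $\Delta u=du_n$ on $\partial B$, then $u'<0$ in $(0,1]$.
\end{lem}
\begin{proof}
We have $(\Delta u)'\ge0$, with strict inequality near $r=1$. For $\psi=u'/r$ one finds $\Delta u=N\psi+r\psi'$ and $(r^{N+1}\psi')'=r^N(\Delta u)'$. Thus $\psi'\ge0$ and $\psi'(1)>0$. The boundary condition reads $(N-d)\psi(1)=-\psi'(1)$, so $\psi\le\psi(1)<0$.
\end{proof}

For planar domains and $\sigma\in(-1,1)$ we set $E(u)=\int_\Omega[(\Delta u)^2-2(1-\sigma)\det\nabla^2u]$. The integrand is bounded below by $(1-|\sigma|)|\nabla^2u|^2$ and by $\frac{1+\sigma}2(\Delta u)^2$. We use three facts from \cite[Section 4]{R}, which extends \cite{PS}. They hold in every bounded convex $C^{1,1}$ domain. First,
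\begin{equation}\label{det}
E(u)=\|\Delta u\|_2^2-(1-\sigma)\int_{\partial\Omega}\kappa u_n^2\qquad\text{for all }u\in\Hs(\Omega).
\end{equation}
Second, if $0\not\equiv\varphi\ge0$, the solution of $\Delta^2u=\varphi$ under the boundary conditions of \eqref{plate} is positive. Third, ground states have one sign. Recall also that ground states are, up to a factor, the minimizers of $E(u)/\|u\|_{p+1}^2$.

\section{The Green function and the symmetry of positive solutions}
\subsection{A formula of Boggio type}
Put $a=\frac{N-d}2>0$ and $\alpha=\frac d2-1$. For $X,Y\in[0,1)$ and $t\in(0,1]$ let
$$\theta=(1-X)(1-Y),\qquad\Lambda(t)=\frac{(1-tX)(1-tY)}{t}.$$
Since $\Lambda'(t)=-(1-t^2XY)/t^2$, the function $\Lambda$ decreases from $+\infty$ to $\theta$. We may therefore define a continuous weight by
\begin{equation}\label{W}
W_0(s,X,Y)=\begin{cases}s&\text{if }0<s\le\theta,\\ \theta\,t^{-\alpha}&\text{if }s=\Lambda(t)>\theta.\end{cases}
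\end{equation}
Let $P(x,y)=(1-|x|^2|y|^2)(1-2x\cdot y+|x|^2|y|^2)^{-N/2}$ be the extended Poisson kernel.

\begin{prop}\label{green}
With $X=|x|^2$, $Y=|y|^2$ and $D=|x-y|^2$, the Green function of the Steklov problem in $B$ satisfies
\begin{align}
8\omega\,G(x,y)&=\int_0^\theta\frac{s\,ds}{(D+s)^{N/2}}+\theta\int_0^1t^{a-1}P(tx,y)\,dt\label{G1}\\
&=\int_0^\infty\frac{W_0(s,X,Y)}{(D+s)^{N/2}}\,ds.\label{G2}
\end{align}
In particular $G(x,y)\ge c\rho(x)\rho(y)$.
\end{prop}
\begin{proof}
Let $h_{kj}$ be homogeneous harmonic polynomials, $k$ being the degree, which form an orthonormal basis of $L^2(\partial B)$. By \eqref{eig}, the functions $\rho h_{kj}$ are orthogonal to each other and to $H^2_0(B)$, and $\|\rho h_{kj}\|_{(d)}^2=8(k+a)$. Also by \eqref{eig}, a function orthogonal to all of them lies in $H^2_0(B)$. So $G$ is the Dirichlet Green function plus
$$\theta\sum_{k,j}\frac{h_{kj}(x)h_{kj}(y)}{8(k+a)}.$$
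By Boggio's formula \cite[Lemma 2.27]{GGS}, the Dirichlet Green function is
$$\frac{D^{2-N/2}}{4\omega}\int_1^{\sqrt{1+\theta/D}}(v^2-1)v^{1-N}dv,$$
and the substitution $v^2=1+s/D$ gives the first term in \eqref{G1}. The second follows from $\sum_{k,j}h_{kj}(x)h_{kj}(y)=P(x,y)/\omega$ and $(k+a)^{-1}=\int_0^1t^{k+a-1}dt$. The lower bound follows from $P(tx,y)\ge2^{-N}(1-t^2)$.

Finally, $1-2t\,x\cdot y+t^2XY=t(D+\Lambda(t))$. Hence
$$t^{a-1}P(tx,y)=t^{-\alpha}(D+\Lambda(t))^{-N/2}|\Lambda'(t)|,$$
and the substitution $s=\Lambda(t)$ gives \eqref{G2}.
\end{proof}

\subsection{Two geometries}
Let $u$ be a positive solution as in Theorem \ref{sym}, and let $\varphi=f(|x|,u)/(8\omega)$. By Proposition \ref{green}, the function $v=u/\rho\in C^1(\overline B)$ is positive on $\overline B$. We distinguish the Euclidean case (E), $d\le4$, from the hyperbolic case (H), $4<d<N$. In the latter, assumption (ii) holds. We use the following notation:
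$$\begin{array}{c|cccccc}
&U&\Phi&d\mu&\delta(x,y)&W(s,X,Y)&m\\ \hline
\text{(E)}&u&\varphi&dy&D&W_0(s,X,Y)&1\\
\text{(H)}&\rho^{\frac{N-4}2}u&\rho^{\frac{N+4}2}\varphi&\rho^{-N}dy&D/\theta&\theta^{-1}W_0(\theta s,X,Y)&\frac{N-2}2
\end{array}$$
In both cases $U=\rho^mv$, and \eqref{G2} becomes
\begin{equation}\label{int}
U(x)=\int_BK(\delta(x,y),|x|^2,|y|^2)\,\Phi(y)\,d\mu(y),\qquad K(\delta,X,Y)=\int_0^\infty\frac{W(s,X,Y)}{(\delta+s)^{N/2}}\,ds.
\end{equation}
We regard $\delta>0$, $X$ and $Y$ as independent variables of $K$.

\begin{lem}\label{mono}
The weight $W$ is nonincreasing in $X$ and in $Y$. Let $0\le\bar X\le X<1$, and suppose $\delta\le4$ in case (E), or $(1-\bar X)(1-Y)\delta\le4$ in case (H). Then, with $c=c(N,d)$,
$$K(\delta,\bar X,Y)-K(\delta,X,Y)\ge c\,(1-Y)^m\big[(1-\bar X)^m-(1-X)^m\big].$$
\end{lem}
\begin{proof}
The weight is continuous and symmetric in $X,Y$, and it equals $s$ in the first range of \eqref{W}. So it suffices to differentiate in $X$ in the second range.

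In case (E) we have $W=\theta t^{-\alpha}$ with $\Lambda(t)=s$, so $\partial_Xt=-t^2(1-tY)/(1-t^2XY)$. Since $\alpha\le1$ and $1-tY\le1-t^2XY$,
$$-\partial_XW=(1-Y)t^{-\alpha}\Big(1-\alpha t\,\frac{(1-X)(1-tY)}{1-t^2XY}\Big)\ge(1-Y)t^{-\alpha}(1-t)\ge0.$$
Returning to the variable $t$ and using $t\delta+t\Lambda(t)\le5$, we get
$$-\partial_XK\ge5^{-N/2}(1-Y)\int_0^1t^{a-1}(1-t)^2dt.$$

In case (H) we have $W=t^{-\alpha}$ with $\Lambda(t)=\theta s$, so
$$\partial_Xt=\frac{\Lambda(t)}{|\Lambda'(t)|}\,\frac{1-t}{(1-X)(1-tX)}\ge0.$$
As $\alpha>0$, this gives $\partial_XW\le0$. The same substitution yields
$$-\partial_XK=\frac{\alpha\,\theta^m}{1-X}\int_0^1\frac{t^{a-1}(1-t)(1-tY)}{(t\theta\delta+t\Lambda(t))^{N/2}}\,dt\ge c\,(1-X)^{m-1}(1-Y)^m$$
whenever $\theta\delta\le4$. In both cases we conclude by integrating from $\bar X$ to $X$.
\end{proof}

\subsection{Moving planes}
The integral form of the moving plane method is due to \cite{CLO,BGW2}; hyperbolic versions appear in \cite{KP,LLY}. Lemma \ref{mono} makes both available for the Steklov problem.

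Fix a unit vector $e$ and $\lambda\in(0,1)$. In case (E) let
$$\ell_\lambda(x)=x\cdot e-\lambda,\qquad x^\lambda=x-2\ell_\lambda(x)e,\qquad\Pi_\lambda=\{\ell_\lambda>0\},$$
and extend $\Phi$ by zero outside $B$ and $W$ by zero for $Y\ge1$. In case (H) let $z=e/\lambda$, $R^2=\lambda^{-2}-1$ and
$$\ell_\lambda(x)=R-|x-z|,\qquad j=\frac{R^2}{|x-z|^2},\qquad x^\lambda=z+j(x-z),\qquad\Pi_\lambda=B\cap\{\ell_\lambda>0\}.$$
The sphere $\{\ell_\lambda=0\}$ is orthogonal to $\partial B$, so $x\mapsto x^\lambda$ is a reflection of the Poincar\'e ball, and $\rho(x^\lambda)=j\rho(x)$. Also, $\delta$ is an increasing function of the hyperbolic distance.

In both cases, therefore, the reflection preserves $\mu$ and $\delta$, and for $x,y\in\Pi_\lambda$
$$|x^\lambda|<|x|,\qquad\delta(x^\lambda,y)=\delta(x,y^\lambda)\ge\delta(x,y).$$
Call $\lambda$ \emph{good} if $U(x^\lambda)\ge U(x)$ for all $x\in B\cap\Pi_\lambda$.

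\begin{lem}\label{strict}
If $\lambda$ is good, then $U(x^\lambda)-U(x)\ge c_\lambda\big(\rho(x^\lambda)^m-\rho(x)^m\big)$ in $B\cap\Pi_\lambda$ for some $c_\lambda>0$.
\end{lem}
\begin{proof}
First, $\Phi(y^\lambda)\ge\Phi(y)$ for $y\in\Pi_\lambda$. In case (E) this follows from the monotonicity of $f$. In case (H) we have $u(y)\le j^{\frac{N-4}2}u(y^\lambda)$ with $j=j(y)\ge1$, so by (ii)
$$f(|y|,u(y))\le f\big(|y^\lambda|,j^{\frac{N-4}2}u(y^\lambda)\big)\le j^{\frac{N+4}2}f(|y^\lambda|,u(y^\lambda)).$$

Write $\bar X=|x^\lambda|^2$, $\bar Y=|y^\lambda|^2$, $\delta=\delta(x,y)$ and $\delta'=\delta(x,y^\lambda)\ge\delta$. By Lemma \ref{mono}, the function $M(Y)=K(\delta,X,Y)-K(\delta',X,Y)$ is nonnegative and nonincreasing. By \eqref{int}, $U(x^\lambda)-U(x)$ is the integral over $\Pi_\lambda$, with respect to $d\mu(y)$, of
\begin{multline*}
\big[K(\delta,\bar X,\bar Y)-K(\delta,X,\bar Y)\big]\Phi(y^\lambda)+\big[K(\delta',\bar X,Y)-K(\delta',X,Y)\big]\Phi(y)\\
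+\big[M(\bar Y)\Phi(y^\lambda)-M(Y)\Phi(y)\big].
\end{multline*}
All three terms are nonnegative. Since $\delta=\delta(x^\lambda,y^\lambda)$, the estimate of Lemma \ref{mono} applies to the first one whenever $y^\lambda\in B$. The claim follows with $c_\lambda=c\int_{B\setminus\Pi_\lambda}\rho^m\Phi\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Extend $u$ and $v$ to functions in $C^1(\R^N)$. Put $Z_\lambda(x)=u(x^\lambda)-u(x)$ in case (E) and $Z_\lambda(x)=j^mv(x^\lambda)-v(x)$ in case (H). Then $Z_\lambda$ vanishes on $T_\lambda=\{\ell_\lambda=0\}$, and $\lambda$ is good if and only if $Z_\lambda\ge0$ in $B\cap\Pi_\lambda$. The set of good values is closed in $(0,1)$.

It contains all $\lambda$ close to $1$. In case (E) this holds because $\partial_eu<0$ near $e$. In case (H) we have $|x^\lambda-x|\le(j-1)R$, and $R\to0$ as $\lambda\to1$. For small $R$, therefore,
$$v(x)\le v(x^\lambda)+C(j-1)R\le j\,v(x^\lambda)\le j^mv(x^\lambda).$$

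It is also open. If $\lambda$ is good, Lemma \ref{strict} gives $Z_\lambda\ge c\,\ell_\lambda$ in $B\cap\Pi_\lambda$; in case (E) we use $\rho(x^\lambda)-\rho(x)=4\lambda\ell_\lambda(x)$. Hence $\nabla Z_\lambda\cdot\nabla\ell_\lambda\ge c$ on $T_\lambda\cap B$, and by continuity on $T_\lambda\cap\overline B$. Suppose that $\lambda_k\to\lambda$, $x_k\in B\cap\Pi_{\lambda_k}$, $x_k\to x$ and $Z_{\lambda_k}(x_k)<0$. Then $x\in T_\lambda\cap\overline B$. The mean value theorem on the normal segment from $T_{\lambda_k}$ to $x_k$ gives in the limit $\nabla Z_\lambda\cdot\nabla\ell_\lambda(x)\le0$, a contradiction.

So every $\lambda\in(0,1)$ is good. Letting $\lambda\to0$ we obtain $u(x-2(x\cdot e)e)\ge u(x)$ for $x\cdot e>0$. As $e$ is arbitrary, $u$ is radial. It is strictly decreasing by Lemma \ref{decay}.
\end{proof}

\section{Radial case: uniqueness}
For $d=0$ and $d=-\infty$, radial uniqueness follows from scaling \cite{Dal,FGW}. For other values scaling changes the boundary condition. We show instead that $d$ is a monotone function of the shooting parameter.

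\begin{lem}[Radial nondegeneracy]\label{nondeg}
Let $p>1$, $(N-4)p\le N+4$, and let $u$ be a positive radial solution of \eqref{ball} with $f=u^p$. If a radial function $\zeta\in C^4(\overline B)$ satisfies $\Delta^2\zeta=pu^{p-1}\zeta$ and the Steklov conditions, then $\zeta\equiv0$.
\end{lem}
\begin{proof}
We know that $u'(1)<0$. Put $M=-(\Delta u)'(1)/u'(1)$ and $I=\int_0^1u^{p+1}r^{N-1}dr$. We have
$$(ru')'(1)=(d-N+2)u'(1),\quad\Delta(ru')=2\Delta u+r(\Delta u)',\quad\int_0^1(\Delta u)^2r^{N-1}dr=I+d\,u'(1)^2.$$
Multiplying the equation by $ru'$ and integrating by parts, we obtain the Pohozaev identity (cf.\ \cite{BGW1})
\begin{equation}\label{poh}
\big(2M-d(N-d)\big)u'(1)^2=\Big(\frac{2N}{p+1}-(N-4)\Big)I\ge0.
\end{equation}
With $\beta=\frac4{p-1}$, the function $z=ru'+\beta u$ also solves the linearized equation. At $r=1$ it satisfies $z=u'$, $z'=(d-N+2+\beta)u'$ and $\Delta z=((2+\beta)d-M)u'$. Green's formula for $z$ and $\zeta$ gives $z(\Delta\zeta)'=z'\Delta\zeta-\zeta'\Delta z$ at $r=1$, that is,
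$$(\Delta\zeta)'(1)=\big(M-d(N-d)\big)\zeta'(1).$$
If $\zeta'(1)=0$, all Cauchy data of $\zeta$ vanish at $r=1$, and $\zeta\equiv0$.

Otherwise normalize $\zeta'(1)=-u'(1)$ and set $w=\zeta+u$. Then $w=w'=\Delta w=0$ at $r=1$. Moreover, by \eqref{poh},
$$(\Delta w)'(1)=\big(2M-d(N-d)\big)|u'(1)|\ge0,\qquad\Delta^2w=u^{p-1}\big(pw-(p-1)u\big).$$
Since $w=O((1-r)^3)$, we have $\Delta^2w<0$ on a maximal interval $(r_0,1)$. Integrating from $r=1$ we find there, successively, $(\Delta w)'>0$, $\Delta w<0$, $w'>0$ and $w<0$. Hence $\Delta^2w(r_0)<0$, which forces $r_0=0$. But then $r^{N-1}(\Delta w)'$ is positive and decreasing on $(0,1)$, whereas it vanishes at $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $p>1$. By Theorem \ref{sym}, all positive solutions are radial. Let $u_\gamma$ be the regular radial solution of $\Delta^2u=|u|^p$ with $u(0)=1$ and $\Delta u(0)=-\gamma$. Let $\Gamma$ be the set of $\gamma$ for which $u_\gamma$ has a first zero $R=R(\gamma)$ with $u_\gamma'(R)<0$. This set is open, and $R$ is $C^1$ on it.

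Moreover $\Gamma$ is an interval. Indeed, let $\gamma_1\in\Gamma$ and $\gamma_2>\gamma_1$. By Lemma \ref{decay}, $u_{\gamma_1}'<0$ on $(0,R(\gamma_1)]$. On this interval, as long as $u_{\gamma_2}\ge0$, integration of the equations gives $\Delta u_{\gamma_2}<\Delta u_{\gamma_1}$, $u_{\gamma_2}'<u_{\gamma_1}'$ and $u_{\gamma_2}<u_{\gamma_1}$, as in \cite{MR}. So $\gamma_2\in\Gamma$.

For $\gamma\in\Gamma$, the function $v_\gamma(r)=R^{4/(p-1)}u_\gamma(Rr)$ is a positive solution of \eqref{ball} with parameter $d(\gamma)=R\,\Delta u_\gamma(R)/u_\gamma'(R)$. Every positive radial solution arises in this way. Differentiating the identity $\Delta v_\gamma(0)=-\gamma v_\gamma(0)^{(p+1)/2}$ shows that $\zeta=\partial_\gamma v_\gamma\not\equiv0$. If $d'(\gamma)=0$, then $\zeta$ would contradict Lemma \ref{nondeg}. Hence $d(\gamma)$ is strictly monotone on $\Gamma$, and uniqueness follows.

Let $p<1$, and let $u,v$ be positive solutions. Both are comparable to $\rho$, so $\tau=\sup u/v$ is finite. Since $G>0$, we get $u\le\tau^pv$, whence $\tau\le1$. Exchanging $u$ and $v$ gives $u=v$.

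In the subcritical case $\|u\|_{(d)}^2/\|u\|_{p+1}^2$ has a minimizer. Any minimizer $u$, suitably normalized, solves $\Delta^2u=\varphi:=|u|^{p-1}u$ and is bounded by the usual bootstrap. Suppose it changes sign, and let $w=\int_BG(\cdot,y)|\varphi(y)|\,dy$. Then
$$\|u\|_{p+1}^{p+1}=\|u\|_{(d)}^2<\|w\|_{(d)}^2=\int_B|\varphi|w\le\|u\|_{p+1}^p\|w\|_{p+1},$$
so $w$ has a smaller quotient, which is impossible. Thus $u$ or $-u$ is a positive solution. This proves existence and the statement on ground states. In the critical case, a positive radial solution exists if and only if $4<d<N$ by \cite{BGW1,GP}.
\end{proof}

\section{Beyond the critical growth: nonradial solutions}
Let $N\ge5$. By \eqref{G1}, $8\omega G(x,y)=c_N|x-y|^{4-N}+H(x,y)$, where
$$H(x,y)=-\int_\theta^\infty\frac{s\,ds}{(D+s)^{N/2}}+\theta\int_0^1t^{a-1}P(tx,y)\,dt.$$
The function $H$ is continuous in $B\times B$, and bounded for $|x|\le\frac12$, $y\in B$. On the diagonal,
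$$H(x,x)=-\frac{2(1-X)^{4-N}}{N-4}+(1-X)^2\int_0^1\frac{t^{a-1}(1+tX)}{(1-tX)^{N-1}}\,dt.$$
The derivative of this expression at $X=0$ is
\begin{equation}\label{robin}
-2-\frac2a+\frac N{a+1}=\frac{(d-4)(N-d)-4}{2a(a+1)}.
\end{equation}
Under the assumption of Theorem \ref{break}, the centre is thus a strict local \emph{minimum} of the Robin function $H(x,x)$. We exploit this through low energy extremals, which in second-order problems are known to concentrate where the regular part of the Green function is largest \cite{FGM}.

\begin{proof}[Proof of Theorem \ref{break}]
Let $g(s)=s_+^q/(1+s_+^q)$ and $F(s)=\int_0^sg$. The function $F$ is convex and Lipschitz. For small $\varepsilon>0$, let $u$ maximize $\int_BF(u)$ subject to $\|u\|_{(d)}^2\le\varepsilon^{N-4}$. A maximizer exists by compactness. Testing with $\psi(x/\varepsilon)$, where $0\le\psi\in C_c^\infty(B)$ and $\|\Delta\psi\|_2=1$, gives $\int_BF(u)\ge c\varepsilon^N$. The constraint is active, and $u$ solves the Steklov problem $\Delta^2u=\varphi:=\lambda g(u)$ with
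$$0<\lambda=\frac{\varepsilon^{N-4}}{\int_Bg(u)u}\le\frac{\varepsilon^{N-4}}{\int_BF(u)}\le C\varepsilon^{-4}.$$
In particular $u$ is bounded and positive. Let $M=\int_B\varphi$. Since $g(u)^{1+1/q}\le g(u)u$, H\"older's inequality gives $M\le C\lambda(\varepsilon^{N-4}/\lambda)^{q/(q+1)}$. As $q$ is supercritical,
\begin{equation}\label{small}
\lambda M^{q-1}\le C\varepsilon^{\frac q{q+1}((N-4)(q-1)-8)}\to0\qquad\text{as }\varepsilon\to0.
\end{equation}

Put $Q(\phi)=\iint G(x,y)\phi(x)\phi(y)\,dx\,dy$, so that $Q(\varphi)=\|u\|_{(d)}^2$. We claim that
\begin{equation}\label{rearr}
Q(\varphi\circ\tau)\le Q(\varphi)
\end{equation}
for every measure preserving bijection $\tau$ of $B$. Let $w$ be the positive multiple of the Green potential of $\varphi\circ\tau$ with $\|w\|_{(d)}=\|u\|_{(d)}$. By maximality and convexity,
$$0\ge\lambda\int_B\big(F(w)-F(u\circ\tau)\big)\ge\int_B(\varphi\circ\tau)(w-u\circ\tau)=\sqrt{Q(\varphi)Q(\varphi\circ\tau)}-Q(\varphi),$$
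which proves \eqref{rearr}.

By \eqref{robin} we can fix $z$ and $r$, with $0<4r<|z|<\frac14$, such that
$$G(x+z,y+z)\ge G(x,y)+c_0\qquad\text{for }x,y\in B_r(0),$$
with $c_0>0$. Let $\tau$ exchange $B_r(0)$ and $B_r(z)$ by translation and fix all other points.

Suppose that $u$ is radial along a sequence $\varepsilon\to0$. By Lemma \ref{decay}, $u$ and $\varphi$ are decreasing, so $\varphi\le CM$ for $|y|\ge r/2$. The Green representation gives $u\le CM$ for $|x|=r$, hence for $|x|\ge r$. Write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1=\varphi\chi_{B_r(0)}$. By \eqref{small}, $\varphi_2\le C\lambda M^q=o(M)$, so $\int\varphi_1=(1-o(1))M$. Since $G>0$,
$$Q(\varphi\circ\tau)\ge Q(\varphi_1\circ\tau)\ge Q(\varphi_1)+(c_0-o(1))M^2.$$
On the other hand, $Q(\varphi)\le Q(\varphi_1)+2\int\varphi_2u=Q(\varphi_1)+o(M^2)$. This contradicts \eqref{rearr}. So $u$ is nonradial for all small $\varepsilon$.
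\end{proof}

\section{Beyond the disk: convex domains}
In this section $\sigma\in(-1,1)$ and $p>1$ are fixed, and points of $\R^2$ are written $(x,y)$. We put $q=p+1$, $\gamma=2/q<1$ and, for $u_+\not\equiv0$,
$$\Rq(u)=\frac{E(u)}{\|u_+\|_q^2},\qquad S(\Omega)=\inf_{\Hs(\Omega)}\Rq,\qquad\mu_t(u)=\|u_+\|_q^{-q}\int_{\{x<t\}}u_+^q.$$
By Section 2, in a bounded convex $C^{1,1}$ domain the positive ground states minimize $\Rq$, and every local minimizer of $\Rq$ is a multiple of a positive solution of \eqref{plate}.

For the strip $\Sigma_w=\{|y|<w\}$ let
$$S_w=\inf_{\Hs(\Sigma_w)\setminus\{0\}}\frac{\|\Delta u\|_2^2}{\|u\|_q^2}=w^{-2-2\gamma}S_1.$$
Let $I$ be an interval with $\Omega\cap\{x\in I\}\subset\Sigma_w$. If $u\in\Hs(\Omega)$ vanishes for $x\notin I$, then
\begin{equation}\label{nav}
\|\Delta u\|_2^2\ge S_w\|u\|_q^2.
\end{equation}
Indeed, extend $|\Delta u|$ by zero. The solution $\tilde u\in\Hs(\Sigma_w)$ of $-\Delta\tilde u=|\Delta u|$ dominates $|u|$ by the maximum principle.

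\subsection{The end of a strip attracts}
\begin{lem}\label{strip}
Let $\Sigma=\Sigma_{\pi/2}$. There are positive $U,V\in\Hs(\Sigma)$ with $-\Delta U=V$ and $-\Delta V=U^p$, such that $A:=\|V\|_2^2=\|U\|_q^q$ satisfies $A^{1-\gamma}=S_{\pi/2}$ and
$$c\,e^{-|x|}\cos y\le V\le Ce^{-|x|}\cos y.$$
\end{lem}
\begin{proof}
A minimizing sequence for $S_{\pi/2}$ with $\|u_k\|_q=1$ is bounded in $H^2$, and $1\le\|u_k\|_\infty^{q-2}\|u_k\|_2^2$. After translations in $x$, a subsequence therefore converges weakly and locally uniformly to some $u\ne0$. With $m=\|u\|_q^q$, the Brezis-Lieb lemma gives $1\ge m^\gamma+(1-m)^\gamma$. So $m=1$ and $u$ is a minimizer. Replacing $u$ by $\tilde u$ as above and multiplying by a constant, we obtain $U>0$. Since $\Delta:\Hs(\Sigma)\to L^2(\Sigma)$ is an isomorphism, the Euler-Lagrange equation says that $V=-\Delta U$ belongs to $\Hs(\Sigma)$ and solves $-\Delta V=U^p$. Both functions are positive, are $C^1$ up to the boundary, and tend to zero as $|x|\to\infty$.

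By Hopf's lemma $V(0,y)\ge c\cos y$. Comparison with the harmonic functions $e^{\pm x}\cos y$ gives the lower bound.

For the upper bound choose $\varepsilon\in(0,1)$ with $k:=p\sqrt{1-\varepsilon}>1$. For large $|x|$ we have $U^{p-1}\le\varepsilon^2$, so $Z=V+\varepsilon U$ satisfies $-\Delta Z\le\varepsilon Z$ there. As $-\Delta-\varepsilon$ is coercive in $\Sigma$, comparison gives $Z\le Ce^{-\sqrt{1-\varepsilon}|x|}\cos y$. Hence $U^p\le Ce^{-k|x|}\cos y$. Finally, compare $V$ with a multiple of $(ke^{-|x|}-e^{-k|x|})\cos y\in\Hs(\Sigma)$, whose Laplacian is $-(k^2-1)e^{-k|x|}\cos y$.
\end{proof}

A \emph{capped strip} of half-width $w$ is a convex $C^{1,1}$ domain $\Cs\subset\Sigma_w$ which is bounded on the right and coincides with $\Sigma_w$ far to the left. Functions with bounded support are dense in $\Hs(\Cs)$, so \eqref{det} holds in $\Cs$.

\begin{prop}\label{cap}
Let $\Cs$ be a capped strip of half-width $w$, and let $t\in\R$. There is a nonnegative $u\in\Hs(\Cs)$ with bounded support such that $\Rq(u)<S_w$ and $\mu_t(u)>\frac12$.
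\end{prop}
\begin{proof}
By scaling and translation, assume that $w=\pi/2$, that $\Cs$ coincides with $\Sigma$ for $x<0$, and that $\Cs\subset\{x<b\}$. For large $L$ let $\Cs_L=\Cs+(L,0)$, and define $u,v\in\Hs(\Cs_L)$ by
$$-\Delta v=U^p,\qquad-\Delta u=v.$$
Then $0<v\le V$ and $0<u\le U$. The constants below do not depend on $L$.

\emph{The cost of confinement.} The harmonic function $V-v$ vanishes on $\partial\Cs_L\cap\{x<L\}$. On the rest of the boundary it is at most $Ce^{-x}\cos y\le Ce^{x-2L}\cos y$. Hence
\begin{equation}\label{Vv}
0\le V-v\le Ce^{x-2L}\cos y\qquad\text{in }\Cs_L.
\end{equation}
For $A_L:=\|v\|_2^2$ it follows that
\begin{equation}\label{cost}
0\le A-A_L\le\int_{\Sigma\setminus\Cs_L}V^2+2\int_{\Cs_L}V(V-v)\le CLe^{-2L}.
\end{equation}

\emph{The gain from curvature.} By \eqref{Vv} and Lemma \ref{strip}, there is a fixed $L_0>0$ such that $v\ge ce^{-x}\cos y$ for $0\le x\le\ell:=L-L_0$. The function
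$$k(x)=xe^{-x}-\ell e^{-\ell}\,\frac{\sinh x}{\sinh\ell}$$
vanishes at $0$ and $\ell$, and $-\Delta(k\cos y)=2e^{-x}\cos y$. By the maximum principle, $u\ge c\,k(x)\cos y$ for $0\le x\le\ell$. In particular
$$u(\ell-1,y)\ge cLe^{-L}\cos y.$$
Up to translation, the domain $\Cs_L\cap\{x>\ell-1\}$ does not depend on $L$. In it, $u$ dominates $cLe^{-L}$ times the harmonic function which equals $\cos y$ on the left side and zero on the rest of the boundary. By Hopf's lemma, $|u_n|\ge cLe^{-L}$ on $\partial\Cs_L\cap\{x\ge L\}$. Since $\kappa\ge0$ and $\int_{\partial\Cs_L}\kappa=\pi$, identity \eqref{det} gives
\begin{equation}\label{gain}
E(u)\le A_L-c(1-\sigma)L^2e^{-2L}.
\end{equation}

Finally, $A_L=\int U^pu\le A^{p/q}\|u\|_q$ and $2p/q=2-\gamma$. By \eqref{cost} and \eqref{gain},
$$\Rq(u)\le\frac{A^{2-\gamma}E(u)}{A_L^2}\le S_{\pi/2}\big(1+CLe^{-2L}-c(1-\sigma)L^2e^{-2L}\big)<S_{\pi/2}$$
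for large $L$. Moreover $\|u\|_q\ge c$ and $u\le U$, so $\mu_{t+L}(u)\to1$. Fix a large $L$, translate back, and cut $u$ off far to the left.
\end{proof}

\subsection{Energy barriers and the loss of symmetry}
\begin{lem}\label{cut}
There is $C_0=C_0(\sigma)$ with the following property. Let $\Omega\subset\Sigma_2$ be a bounded convex $C^{1,1}$ domain. Let $I_1,I_2$ be open intervals of length $\ell\in\mathbb N$, with $I_1$ to the left of $I_2$, and let $u\in\Hs(\Omega)$ with $\|u_+\|_q=1$. Then there are functions $u_i=\chi_i(x)u$, $i=1,2,3$, with smooth $0\le\chi_i\le1$, such that:
\begin{enumerate}[label=(\roman*)]
\item $u_1=0$ to the right of $I_1$, $u_3=0$ to the left of $I_2$, and $u_2=0$ for $x$ outside the convex hull of $I_1\cup I_2$;
\item if $m_i=\|(u_i)_+\|_q^q$ and $E(u_i)\ge Km_i$ for all $i$, with $K>0$, then $\Rq(u)\ge(1-C_0/\ell)K$.
\end{enumerate}
\end{lem}
\begin{proof}
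Poincar\'e's inequality in $\Sigma_2$ and the bound $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2$ give $\|u\|_{H^2}^2\le CE(u)$, uniformly in $\Omega$. So each $I_j$ contains a unit interval above which the integral of
$$E(u)^{-1}\big(u^2+|\nabla u|^2+|\nabla^2u|^2\big)+u_+^q$$
is at most $C/\ell$. The complement of these two unit intervals has three components. Choose $\chi_i=1$ on the $i$-th one, with disjoint supports and uniformly bounded $C^2$ norms. The integrand of $E$ is nonnegative, so $\sum E(u_i)\le(1+C/\ell)E(u)$. Also $\sum m_i\ge1-C/\ell$, and (ii) follows.
\end{proof}

\begin{lem}\label{barrier}
Let $\Omega$ be as in Lemma \ref{cut}. Suppose that $\kappa=0$ and $|y|\le w$ on $\partial\Omega\cap\{|x-t|<\ell\}$. Then every $u\in\Hs(\Omega)$ with $\mu_t(u)=\frac12$ satisfies
$$\Rq(u)\ge(1-C_0/\ell)\min\{S_w,\,2^{1-\gamma}S(\Omega)\}.$$
\end{lem}
\begin{proof}
Apply Lemma \ref{cut} with $I_1=(t-\ell,t)$ and $I_2=(t,t+\ell)$. For $i=1,3$ we have $m_i\le\frac12$, so $E(u_i)\ge S(\Omega)m_i^\gamma\ge2^{1-\gamma}S(\Omega)m_i$. By \eqref{det} and \eqref{nav}, $E(u_2)=\|\Delta u_2\|_2^2\ge S_wm_2^\gamma\ge S_wm_2$.
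\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(i)]
By scaling, assume that $\sup_{\Omega_0}y=1$. The right half of $\Omega_L$ is the end of a translate of a fixed capped strip. By Proposition \ref{cap}, there is $\vartheta<1$ with $S(\Omega_L)\le\vartheta S_1$ for all large $L$. If $u>0$ is even in $x$, then $\mu_0(u)=\frac12$, and Lemma \ref{barrier} gives
$$\Rq(u)\ge\big(1-C_0/\lfloor L\rfloor\big)\min\{\vartheta^{-1},2^{1-\gamma}\}\,S(\Omega_L)>S(\Omega_L)$$
for large $L$. Hence $u$ is not a ground state.
\end{proof}

\subsection{Many positive solutions}
We build a slender domain with many slight bends, each of which traps a local minimizer of $\Rq$.

\begin{proof}[Proof of Theorem \ref{convex}(ii)]
\emph{Step 1: slender domains.} Fix $\bar w\in(1,2)$, $\eta\in(0,1)$ and $h_*\in(0,\frac14)$ such that
$$(1-\eta)^2\,2^{1-\gamma}S_{\bar w}\ge S_1,\qquad(1+\sigma)S_{2h_*}\ge2S_1.$$
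Consider $C^\infty$ capped strips $\Cs_h=\{x<b,\ |y|<h(x)\}$ with half-width in $[1,\bar w)$. The profile $h$ is concave and nonincreasing, and we require $h(b)=0$. Call $h$ \emph{admissible} if $|h''|\le\varepsilon_0$ wherever $h\ge h_*$, and if the interval $\{h_*<h<2h_*\}$ has length at least $\ell_0$. Here $\ell_0\ge C_0/\eta$ is an integer and $\varepsilon_0$ is a small constant, fixed below. Admissible profiles exist: stretch any profile of half-width $1$ in the $x$ direction.

Cut an admissible $\Cs_h$ along a vertical line in the region where $h$ is constant, and let $\Omega$ consist of the right part and its mirror image. We claim that
\begin{equation}\label{global}
2^{1-\gamma}S(\Omega)\ge S_1.
\end{equation}
Apply Lemma \ref{cut} with intervals of length $\ell_0$ in the two regions where $h_*<h<2h_*$. For $i=1,3$, \eqref{nav} gives $E(u_i)\ge\frac{1+\sigma}2S_{2h_*}m_i\ge S_{\bar w}m_i$. On the part of $\partial\Omega$ which meets the support of $u_2$ we have $\kappa\le|h''||n_2|\le(\varepsilon_0/h_*)\,yn_2$, where $n=(n_1,n_2)$. For $\phi\in\Hs(\Omega)$, Rellich's identity gives
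$$\int_{\partial\Omega}yn_2\,\phi_n^2=\int_\Omega\big(2y\phi_y\Delta\phi+\phi_y^2-\phi_x^2\big)\le C\|\Delta\phi\|_2^2,$$
with an absolute constant $C$. So, if $\varepsilon_0$ is small in terms of $\eta$ and $h_*$, \eqref{det} and \eqref{nav} yield $E(u_2)\ge(1-\eta)S_{\bar w}m_2$. Thus $S(\Omega)\ge(1-\eta)^2S_{\bar w}$, which proves \eqref{global}.

\emph{Step 2: traps.} Call an interval $[t^-,t^+]$ a \emph{trap} for $h$ if there is a nonnegative $v\in\Hs(\Cs_h)$ with bounded support such that:
\begin{itemize}
\item $\mu_{t^-}(v)<\frac12<\mu_{t^+}(v)$;
\item for each $t\in\{t^-,t^+\}$ there are $\ell\in\mathbb N$ and $w\ge1$ such that $h$ is affine with $0<h<w$ on $[t-\ell,t+\ell]$, and $\Rq(v)<(1-C_0/\ell)S_w$.
\end{itemize}
We show by induction on $k\ge0$ that some admissible profile has $k$ disjoint traps. Suppose that $h$ is such a profile, with half-width $w_0$, and fix $w_0<w'<w_1<\bar w$.

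Let $x_0$ be the largest point with $h(x_0)=w_0$. For small $\delta>0$ choose a smooth $0\le\chi\le1$ which vanishes for $x\le x_0+\delta$ and equals $1$ for $x\ge x_0+2\delta$. Define $h_\delta$ by
$$h_\delta''=\chi h'',\qquad h_\delta=h\quad\text{for }x\ge x_0+2\delta.$$
Then $h_\delta$ is concave. For $x\le x_0$ it is affine, with slope $\int(1-\chi)h''<0$. As $\delta\to0$ this slope tends to zero, and $h_\delta-h\to0$ in $C^2$ on bounded intervals, because $h''(x_0)=0$. Let $\tilde h$ be $\min\{h_\delta,w_1\}$, with the corner smoothed locally by convolution with a fixed even mollifier. For small $\delta$ the profile $\tilde h$ is admissible and has half-width $w_1$.

The corner recedes to $-\infty$ as $\delta\to0$, and away from it $\tilde h$ is affine wherever $h$ is. The inequalities which define a trap are strict. So for small $\delta$ the $k$ traps for $h$ are traps for $\tilde h$, with test functions $v(x,yh(x)/\tilde h(x))$.

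To find one more trap, choose $\ell$ with $(1-C_0/\ell)S_{w'}>S_{w_1}$. The profile $\tilde h$ is affine on the interval where $\frac12(w_0+w')<\tilde h<w'$. As $\delta\to0$, this interval recedes to $-\infty$ and its length diverges. Fix $\delta$ so small that it contains an interval $[t^+-\ell,t^++\ell]$ to the left of the old traps. Proposition \ref{cap} gives $v\in\Hs(\Cs_{\tilde h})$ with $\Rq(v)<S_{w_1}$ and $\mu_{t^+}(v)>\frac12$. Now choose $w>w_1$ and $\ell'$ with $\Rq(v)<(1-C_0/\ell')S_w$. Take $t^-<t^+$ so far to the left that $\mu_{t^-}(v)=0$ and $\tilde h=w_1$ on $[t^--\ell',t^-+\ell']$. Then $[t^-,t^+]$ is a new trap, and the induction is complete.

\emph{Step 3: conclusion.} Take an admissible profile with $k$ disjoint traps. Form $\Omega$ as in Step 1, cutting to the left of all the intervals and supports involved. For each trap, the compact embedding $\Hs(\Omega)\subset L^q(\Omega)$ shows that $\Rq$ attains its minimum on
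$$\big\{u\in\Hs(\Omega):\ u_+\not\equiv0,\ \mu_{t^-}(u)\le\tfrac12\le\mu_{t^+}(u)\big\}.$$
By Lemma \ref{barrier} and \eqref{global}, the infimum of $\Rq$ over the functions with $\mu_{t^-}=\frac12$ or $\mu_{t^+}=\frac12$ is strictly larger than $\Rq(v)$. So neither constraint is active. The minimizer is then a local minimizer of $\Rq$, hence a multiple of a positive solution of \eqref{plate}. Disjoint traps give different solutions.

It remains to make the curvature positive. Centre $\Omega$ at the origin, let $g$ be its gauge function, and put $\Omega^\varepsilon=\{z:g(z)+\varepsilon|z|^2<1\}$. This domain is smooth, doubly symmetric and positively curved. It is the image of $\Omega$ under a diffeomorphism $\Psi_\varepsilon$ which tends to the identity in $C^2$. Hence $\Rq(u\circ\Psi_\varepsilon^{-1})=(1+o(1))\Rq(u)$, uniformly for $u\in\Hs(\Omega)$. Minimizing $\Rq(u\circ\Psi_\varepsilon^{-1})$ under the same constraints on $u$, we obtain $k$ positive solutions in $\Omega^\varepsilon$ for small $\varepsilon$.
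\end{proof}

\section{Open problems}
\begin{itemize}
\item \textit{Is the growth condition in Theorem \ref{sym} needed for $5\le N\le8$?}
\end{itemize}
Only the range $4<d<N$ is undecided. In these dimensions the quantity \eqref{robin} is nonpositive, so the construction of Section 5 does not apply.
\begin{itemize}
\item \textit{Does symmetry breaking occur in the ball for pure supercritical powers?}
\end{itemize}
Formula \eqref{robin} suggests that it does for slightly supercritical exponents when $(d-4)(N-d)>4$.
\begin{itemize}
\item \textit{Is the positive solution of \eqref{plate} unique in every convex planar domain when $\sigma=1$?}
\end{itemize}
By Theorem \ref{convex}, such a result could not extend to any $\sigma\in(-1,1)$.

\end{document}
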